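\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mT}{m_{\mathbb{T}}}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Normalized Orbit Frames and Carleson's Condition on Annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which normal operators of norm one have a normalized orbit frame. They are the diagonal operators whose eigenvalues are simple, tend to the unit circle from inside, fail the Blaschke condition, and satisfy Carleson's condition uniformly on annuli of bounded mass. We also find the optimal upper frame bound for a prescribed essential spectrum.
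\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

In dynamical sampling \cite{ADK,ACMT}, a vector is to be recovered from its inner products with the iterates $T^ng$ of a bounded operator. We consider a normal operator $T$ on an infinite-dimensional Hilbert space $H$, scaled so that $\|T\|=1$. We say that $T$ \emph{has a normalized orbit frame} if, for some $g\in H$, the vectors
\[
x_n:=\frac{T^ng}{\|T^ng\|},\qquad n\ge0,
\]
are defined and form a frame for $H$.

Self-adjoint operators have no such frames \cite{ACCMP}. The same was conjectured for normal operators \cite{ACKM}, until Krishtal and Pfander \cite{KP} found a counterexample. Tian then obtained two realization theorems. By \cite{T1}, a closed set $E\subset\T$ is the essential spectrum of some normal operator with a normalized orbit frame if and only if its normalized Haar measure $\mT(E)$ is positive. By \cite{T2}, numbers $0<r_j<1$ with $r_j\to1$ are the moduli of the eigenvalues of some such operator if and only if $\sum(1-r_j)=\infty$.

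In both theorems the operator is built to suit the data. Neither decides the question for an operator given in advance, a question raised in the introduction of \cite{T2}.

\begin{problem}\label{prob}
Given a normal operator $T$, decide from its spectral data whether it has a normalized orbit frame.
\end{problem}

We solve this problem. It is known that $T$ must be diagonal, with distinct eigenvalues $\lambda_j\in\D$ and $|\lambda_j|\to1$ \cite{Yu,T1}. For an annulus $\Omega=\{r<|z|<R\}$ with $0\le r<R\le1$, set
\[
d_\Omega(z):=\dist(z,\mathbb C\setminus\Omega).
\]
We say that $(\lambda_j)$ satisfies the \emph{annular Carleson condition} if there is a constant $C$ such that, for every such $\Omega$,
\begin{equation}\label{A}
\sum_k d_\Omega(\lambda_k)\le1
\quad\Longrightarrow\quad
\sup_j\sum_{k\ne j}\frac{d_\Omega(\lambda_j)\,d_\Omega(\lambda_k)}{|\lambda_j-\lambda_k|^2}\le C.
\tag{A}
\end{equation}
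Our main result (Theorem \ref{thm:main}) is that $T$ has a normalized orbit frame if and only if
\[
\sum_j(1-|\lambda_j|)=\infty\quad\text{and}\quad\eqref{A}\text{ holds}.
\]
No regularity of the eigenvalues is assumed. The generator is explicit. If $Te_j=\lambda_je_j$ and $0<|\lambda_1|\le|\lambda_2|\le\cdots$, one may take
\begin{equation}\label{eq:g}
g=\sum_j\sqrt{\rho_j}\,\prod_{k<j}\left|\frac{\lambda_k}{\lambda_j}\right|^{c}e_j,
\qquad\text{where}\quad
\sum_k\Bigl(\rho_j-\bigl|\log|\lambda_k/\lambda_j|\bigr|\Bigr)_+=1
\end{equation}
and $c$ is any sufficiently large integer.

It follows that the essential spectrum and the moduli can be prescribed at the same time (Theorem \ref{thm:joint}). This contains the existence statements of both \cite{T1} and \cite{T2}. These two invariants do not, however, determine the answer to Problem \ref{prob}. The diagonal operator with eigenvalues $\exp(-1/j+2\pi ij\alpha)$ has a normalized orbit frame exactly when $\alpha$ is badly approximable (Corollary \ref{cor:spiral}).

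We also sharpen the frame bounds in \cite[Theorem 4.5]{T1}. That theorem gives $a\le A\le B\le C/\mT(E)$ with unspecified absolute constants, and shows that $B\ge1/\mT(E)$ is necessary. For each $0<\varepsilon\le1$ we obtain (Theorem \ref{thm:bounds})
\[
\frac{\varepsilon}{3\,\mT(E)}\le A\le B\le\frac{1+\varepsilon}{\mT(E)}.
\]
Thus the infimum of the upper frame bounds is $1/\mT(E)$ for every $E$.

Our characterization concerns operators. We do not describe all generators of a given operator, which is the measure problem left open in \cite{T1}.

\subsection*{Literature context}

Without normalization, a diagonal operator with simple eigenvalues has an orbit frame precisely when its eigenvalues form an interpolating sequence in the sense of Carleson \cite{Car,SS}; see \cite{ACMT,ACCMP}. Condition \eqref{A} covers this case as well, and the Blaschke sum decides which kind of frame occurs (Remark \ref{rem:dich}).

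With normalization, the problem becomes one of interpolation in a radial Bergman space that depends on $g$. This reduction is due to Tian \cite{T1}. The matrix $|\langle e_j,x_n\rangle|^2$ used in Section \ref{sec:3} is also central in \cite{T2}. There the generator comes from matrix scaling, and the arguments of the eigenvalues come from a selection theorem of Kadison--Singer type. That method gives nearly tight frames, which Theorem \ref{thm:joint} does not claim.

Interpolating sequences have been described for standard, large and small radial Bergman spaces under regularity assumptions on the weight \cite{Sei93,BDK,Sei13}. Our weights need not be regular. On the other hand, we may take the exponent $c$ large, so no critical density is needed. The closest function theoretic work is Seip's \cite{Sei13}, where the space is treated as a Hardy space on each of a sequence of annuli, and necessity is proved by dividing out zeros. We use both ideas.

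Several other tools have known sources. De la Vall\'ee Poussin blocks adapted to a radial weight were used by Lusky \cite{Lus}. Deriving Riesz bounds from multiplier interpolation by averaging over signs is a standard argument; for multipliers between two spaces see \cite{AHMR,Tsi}. Theorem \ref{thm:joint} is an analogue of Naftalevi\v c's rotation theorem \cite{Naf}. The proof of Theorem \ref{thm:bounds} refines the construction of \cite{KP}.

\section{The counting function}\label{sec:2}

Inner products are taken linear in the second variable. Let $Te_j=\lambda_je_j$, where $(e_j)$ is an orthonormal basis and the $\lambda_j\in\D$ are distinct with $|\lambda_j|\to1$. For $g=\sum\sqrt{w_j}\,e_j$ with $w_j>0$, put
\[
m_n:=\|T^ng\|^2=\sum_jw_j|\lambda_j|^{2n}.
\]
Then $m_n^{1/n}\to1$. Let $\mathcal H_w$ be the Hilbert space of analytic functions $f=\sum f_nz^n$ on $\D$ with $\|f\|^2=\sum|f_n|^2m_n<\infty$. Its reproducing kernel is
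\[
K_\lambda(z)=K(z,\lambda)=\sum_{n\ge0}\frac{(z\bar\lambda)^n}{m_n}.
\]
We rely on the following facts.

\begin{prop}[{\cite[Theorems 2.3 and 2.5]{T1}}]\label{prop:model}
If a normal operator $T$ with $\|T\|=1$ has a normalized orbit frame generated by $g$, then $T$ and $g$ have the form above. For $T$ and $g$ of this form, $(x_n)$ is a frame with bounds $A,B$ if and only if $h_j:=\sqrt{w_j}K_{\lambda_j}$ is a Riesz sequence in $\mathcal H_w$ with bounds $A,B$.
\end{prop}

A zero eigenvalue can be discarded. Indeed, let $T=0\oplus T'$ on $\mathbb Ce\oplus H'$, so that $T'$ is invertible. Suppose $g$ generates a normalized orbit frame for $T$. Given $f\in H'$, choose $\beta$ with $f+\beta e\perp g$. The frame inequality for $f+\beta e$ shows that $(x_n)_{n\ge1}$ is a frame for $H'$. Conversely, if $g'$ is a generator for $T'$, then $e+T'^{-1}g'$ is one for $T$, because it adds to a frame for $H'$ one vector outside $H'$. The point $0$ affects neither \eqref{A} nor the convergence of the Blaschke sum.

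From now on we therefore assume $0<|\lambda_1|\le|\lambda_2|\le\cdots$, and write
\[
t_j:=\log|\lambda_j|,\qquad W:=|t_1|+1 .
\]
With $\mathcal M_f(t)^2:=\frac1{2\pi}\int_0^{2\pi}|f(e^{t+i\theta})|^2d\theta$, the norm of $\mathcal H_w$ is given by
\begin{equation}\label{eq:norm}
\|f\|^2=\sum_jw_j\,\mathcal M_f(t_j)^2.
\end{equation}

\subsection{Sections and the local scale}\label{subsec:convex}

In this subsection $(t_j)$ is any nondecreasing sequence of negative numbers with $t_j\to0$ and $\sum|t_j|=\infty$. Its integrated counting function
\[
N(t):=\sum_j(t-t_j)_+,\qquad t<0,
\]
is convex and nondecreasing, has integer slopes, and tends to $\infty$ as $t\uparrow0$.

For a bounded interval $I=(a,b)\subset(-\infty,0)$, put
\[
d_I(t):=\dist(t,\mathbb R\setminus I),\qquad \mass(I):=\sum_jd_I(t_j).
\]
The mass is finite exactly when $b<0$. In that case, comparing term by term gives
\begin{equation}\label{eq:mass}
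\mass(I)=N(a)+N(b)-2N\Bigl(\frac{a+b}2\Bigr).
\end{equation}
For $t<0$, the function $u\mapsto\mass(t-u,t+u)$ is convex on $[0,|t|)$, vanishes at $0$, and tends to $\infty$. Hence there is a unique $\rho(t)\in(0,|t|)$ with
\[
\mass\bigl(t-\rho(t),t+\rho(t)\bigr)=1.
\]
The numbers $\rho_j:=\rho(t_j)$ are those in \eqref{eq:g}.

For $s\ge0$ define
\[
N^*(s):=\max_{t<0}\bigl(st-N(t)\bigr),\qquad
\gamma_s(t):=N(t)-st+N^*(s).
\]
Thus $\gamma_s$ is convex with minimum $0$. For an integer $n\ge0$,
\begin{equation}\label{eq:integer}
N^*(n)=\sum_{j\le n}t_j,\qquad
\gamma_n(t)=\sum_{j>n}(t-t_j)_++\sum_{j\le n}(t_j-t)_+ .
\end{equation}

For $s,h>0$, we call the interval $I_s(h):=\{t:\gamma_s(t)<h\}$ a \emph{section}. Its right endpoint is negative. Since $\gamma_s(t)\ge s(t_1-t)$, it lies in $(t_1-h/s,0)$. By convexity, $\gamma_s\le h/2$ at its midpoint. Formula \eqref{eq:mass} remains true with $\gamma_s$ in place of $N$, so
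\begin{equation}\label{eq:section}
h\le\mass I_s(h)\le2h.
\end{equation}

\begin{lem}\label{lem:scale}
Let $s>0$ and $h\ge1$. If $\gamma_s(t)\le h$, then
\begin{equation}\label{eq:scale}
\rho(t)\le d_{I_s(3h)}(t)\le6h\,\rho(t).
\end{equation}
Moreover,
\begin{equation}\label{eq:rhosum}
\frac16\le\sum_{j:\,\gamma_s(t_j)\le h}\rho_j\le6h.
\end{equation}
\end{lem}

\begin{proof}
Let $d=d_{I_s(3h)}(t)$. At one of the points $t\pm d$ we have $\gamma_s=3h$. Therefore
\[
h\le\gamma_s(t+d)+\gamma_s(t-d)-2\gamma_s(t)=\mass(t-d,t+d)\le6h.
\]
The lower bound gives $\rho(t)\le d$. By convexity, the interval of radius $d/(6h)$ about $t$ has mass at most $1$, so $d/(6h)\le\rho(t)$.

By \eqref{eq:scale}, the sum in \eqref{eq:rhosum} is at most $\mass I_s(3h)\le6h$. By \eqref{eq:scale} with $h=1$, it is at least $\frac16\mass I_s(1)\ge\frac16$.
\end{proof}

\begin{lem}\label{lem:sum}
For every integer $c\ge1$ and every $t<0$,
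\[
\frac{e^{-2c}}{2\rho(t)}\le\sum_{n\ge0}e^{-2c\gamma_{n/c}(t)}\le\frac{c+1}{\rho(t)}+3.
\]
\end{lem}

\begin{proof}
Write $\rho=\rho(t)$. Let $s_-$ and $s_+$ be the slopes of the chords of $N$ over $[t-\rho,t]$ and $[t,t+\rho]$. Then $s_-\ge0$ and $s_+-s_-=1/\rho$. We use
\[
\gamma_s(t)=\sup_{u<|t|}\bigl[su-N(t+u)+N(t)\bigr].
\]

Let $s\in[s_-,s_+]$. By convexity, the bracket is at most $0$ for $|u|\ge\rho$, and at most $(s_+-s_-)|u|\le1$ for $|u|\le\rho$. So $\gamma_s(t)\le1$. The interval $[s_-,s_+]$ contains the right derivative of $N$ at $t$, which is an integer. It therefore contains at least $\max(1,\lfloor1/\rho\rfloor)\ge1/(2\rho)$ integers. This proves the lower bound.

Taking $u=\pm\rho$ gives $\gamma_s(t)\ge\rho\dist(s,[s_-,s_+])$. At most $c/\rho+1$ values of $n/c$ lie in $[s_-,s_+]$. Each of the two remaining tails contributes at most $\sum_{l\ge0}e^{-2\rho l}\le1+1/(2\rho)$.
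\end{proof}

\subsection{The annular condition}

We return to $t_j=\log|\lambda_j|$ and assume $\sum|t_j|=\infty$. For $I=(a,b)$, let
\[
\Omega_I:=\{e^a<|z|<e^b\},\qquad
\mathcal C(I):=\sup_j\sum_{k\ne j}\frac{d_I(t_j)\,d_I(t_k)}{|\lambda_j-\lambda_k|^2}.
\]
For $M>0$, consider the condition
\begin{equation}
\sup\bigl\{\mathcal C(I):I\subset(-W,0),\ \mass(I)\le M\bigr\}<\infty.\tag{$\mathrm A_M$}
\end{equation}

\begin{lem}\label{lem:convert}
Condition $(\mathrm A_M)$ with $M=e^W$ implies \eqref{A}, and \eqref{A} implies $(\mathrm A_1)$.
\end{lem}

\begin{proof}
For $I\subset(-W,0)$ we have $d_{\Omega_I}(\lambda_k)\le d_I(t_k)\le e^Wd_{\Omega_I}(\lambda_k)$. This proves the second assertion. It also proves the first for annuli with inner radius $r\ge e^{-W}$. If $r<e^{-W}=|\lambda_1|/e$ and $\Omega$ contains an eigenvalue, replace $r$ by $e^{-W}$. Each $d_\Omega(\lambda_k)$ then decreases by a factor of at most $2$.
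\end{proof}

Next we relate $\mathcal C(I)$ to interpolation. Let $L=b-a$, and let $\psi_I$ be the pseudohyperbolic distance in the strip $\Sigma_I=\{\operatorname{Re}\zeta\in I\}$. The map $\zeta\mapsto e^{i\pi(\zeta-a)/L}$ takes $\Sigma_I$ onto the upper half-plane. For $\zeta=t+i\theta$ and $\zeta'=t'+i\theta'$, it gives
\[
\frac1{\psi_I(\zeta,\zeta')^{2}}-1=
\frac{\sin\frac{\pi(t-a)}L\,\sin\frac{\pi(t'-a)}L}
{\sinh^2\frac{\pi(\theta-\theta')}{2L}+\sin^2\frac{\pi(t-t')}{2L}}.
\]
Using $2x/\pi\le\sin x\le x$ on $[0,\pi/2]$ and $\sinh^2(\pi/2)<8$, we get
\begin{equation}\label{eq:strip}
\frac12\,\frac{d_I(t)d_I(t')}{|\zeta-\zeta'|^2}
\le\frac1{\psi_I(\zeta,\zeta')^{2}}-1
\le\pi^2\,\frac{d_I(t)d_I(t')}{|\zeta-\zeta'|^2}.
\end{equation}
The right inequality always holds, and the left one holds when $|\theta-\theta'|\le L$. Also, for $t,t'\in(-W,0)$ and $|\theta-\theta'|\le\pi$,
\begin{equation}\label{eq:exp}
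\tfrac2\pi e^{-W}|\zeta-\zeta'|\le|e^\zeta-e^{\zeta'}|\le|\zeta-\zeta'|.
\end{equation}

We use Carleson's theorem in its quantitative form \cite{Car}, \cite[Chapter VII, Theorem 1.1]{Gar}. Suppose that, for each point of a sequence in a disk or strip, the product of its pseudohyperbolic distances to the other points is at least $\delta>0$. Then all data of modulus at most $1$ can be interpolated by an analytic function bounded by a constant depending only on $\delta$.

\begin{lem}\label{lem:strip}
Let $I\subset(-W,0)$ have finite mass. Below, indices range over those $k$ with $t_k\in I$.
\begin{enumerate}
\item Suppose $\prod_{k\ne j}\psi_I(\zeta_j,\zeta_k)\ge\delta>0$ for every $j$ and every choice of logarithms $\zeta_k$ of the $\lambda_k$. Then $\mathcal C(I)\le100e^{2W}\delta^{-2}$.
\item Suppose $\mathcal C(I)\le C$ and $|v_k|\le1$. Then there is an analytic function $G$ on $\Omega_I$ with $G(\lambda_k)=v_k$, bounded by a constant depending only on $C$ and $W$.
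\end{enumerate}
\end{lem}

\begin{proof}
Write $d_k=d_I(t_k)$, so that $d_k\le L/2$.

\textbf{1.} For (1), fix $j$ and choose $\zeta_k=t_k+i\theta_k$ with $|\theta_k-\theta_j|\le\pi$. By \eqref{eq:strip} and the inequality $\sum y_k\le\prod(1+y_k)$ for $y_k\ge0$, every index $l$ satisfies
\begin{equation}\label{eq:near}
\sum_{k\ne l,\ |\theta_k-\theta_l|\le L}\frac{d_ld_k}{|\zeta_l-\zeta_k|^2}\le2\delta^{-2}.
\end{equation}

We claim that $\sum_{\theta_k\in J}d_k\le22\delta^{-2}L$ for every interval $J$ of length $L$. Consider the points with $\theta_k\in J$ and with $t_k$ in one half of $I$. Go through the intervals $[\theta_k-d_k,\theta_k+d_k]$ in order of decreasing length, and keep each one that misses those already kept. The kept intervals are disjoint and lie in an interval of length $2L$, so their radii sum to at most $L$.

Every other $k$ can be assigned to a kept $l$ with $d_k\le d_l$ and $|\theta_k-\theta_l|\le2d_l\le L$. Then $|t_k-t_l|=d_l-d_k$, so $|\zeta_k-\zeta_l|^2\le5d_l^2$. By \eqref{eq:near}, the $d_k$ assigned to $l$ sum to at most $10\delta^{-2}d_l$. Each half of $I$ thus contributes at most $11\delta^{-2}L$, and the claim follows.

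For $n\ge1$, the points with $nL<|\theta_k-\theta_j|\le(n+1)L$ therefore contribute at most $22\delta^{-2}n^{-2}$ to $\sum_{k\ne j} d_jd_k|\zeta_j-\zeta_k|^{-2}$. Together with \eqref{eq:near}, this bounds the whole sum by $39\delta^{-2}$. Now apply \eqref{eq:exp}.

\textbf{2.} For (2), let $Z\subset\Sigma_I$ be the set of all logarithms of all the $\lambda_k$, and let $\zeta$ be a logarithm of $\lambda_j$. For $k\ne j$, \eqref{eq:exp} gives
\[
\sum_{e^{\zeta'}=\lambda_k}|\zeta-\zeta'|^{-2}\le|\lambda_j-\lambda_k|^{-2}+\sum_{n\ne0}(\pi n)^{-2}\le3|\lambda_j-\lambda_k|^{-2}.
\]
The corresponding sum over the other logarithms of $\lambda_j$ equals $1/12$. By \eqref{eq:strip},
\[
\prod_{\zeta'\in Z\setminus\{\zeta\}}\psi_I(\zeta,\zeta')^{-2}\le\exp\bigl(\pi^2(3C+W^2)\bigr).
\]
Carleson's theorem gives a function $\widetilde G$ on $\Sigma_I$, with a bound of the required kind, equal to $v_k$ at every logarithm of $\lambda_k$. A subsequence of the averages $\frac1n\sum_{l=1}^n\widetilde G(\zeta+2\pi il)$ converges locally uniformly. The limit is $2\pi i$-periodic and has the same bound and the same values on $Z$. It descends to $\Omega_I$.
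\end{proof}

\section{Necessity of the annular condition}\label{sec:3}

In this section $g=\sum\sqrt{w_j}\,e_j$ is a unit vector and $(x_n)$ is a frame with bounds $A,B$. Put
\[
P_{jn}:=|\langle e_j,x_n\rangle|^2=\frac{w_je^{2nt_j}}{m_n}.
\]
Then
\begin{equation}\label{eq:P}
\sum_jP_{jn}=1,\qquad\sum_nP_{jn}=w_jK(\lambda_j,\lambda_j)\le B.
\end{equation}

The moments define a second sequence,
\[
\bar t_n:=\frac12\log\frac{m_n}{m_{n-1}},\qquad n\ge1.
\]
It is negative, and it is nondecreasing by the Cauchy--Schwarz inequality. It tends to $0$ because $m_n^{1/n}\to1$. Since $m_n\to0$, we have $\sum|\bar t_n|=\infty$. So Section \ref{subsec:convex} applies to $(\bar t_n)$, and we mark the resulting objects with a bar. By \eqref{eq:integer}, $\bar N^*(n)=\frac12\log m_n$, that is,
\begin{equation}\label{eq:bar}
\frac{e^{2nt}}{m_n}=e^{2\bar N(t)-2\bar\gamma_n(t)}.
\end{equation}
In view of Lemma \ref{lem:sum}, it follows that for $f\in\mathcal H_w$,
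\begin{equation}\label{eq:barest}
\mathcal M_f(t)\le e^{\bar N(t)}\|f\|,\qquad
K(\lambda_j,\lambda_j)\ge\frac{e^{2\bar N(t_j)}}{2e^2\,\bar\rho(t_j)}.
\end{equation}

We have $e^{2\bar t_n}=\sum_je^{2t_j}P_{j,n-1}$ and $e^{-2\bar t_n}=\sum_je^{-2t_j}P_{jn}$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_jt_jP_{j,n-1}\le\bar t_n\le\sum_jt_jP_{jn}.
\end{equation}
In particular $\sum|\bar t_n|\le B\sum|t_j|$, and we recover the necessary condition of \cite{T2},
\begin{equation}\label{eq:div}
\sum_j|t_j|=\infty.
\end{equation}

The next lemma places every interval of bounded mass inside a section of $\bar N$ of bounded height.

\begin{lem}\label{lem:engulf}
Let $I=(a,b)\subset(-W,0)$ and $\sum_jd_I(t_j)\le M$. There is an integer $n_0\ge1$ such that
\[
\bar\gamma_{n_0}(t)\le h:=6BM+5W+6,\qquad t\in I.
\]
\end{lem}

\begin{proof}
Let $L=b-a$, and let $p<0$ be the midpoint of $I$. As $n\to\infty$, we have $\sum_{t_j\ge p}P_{jn}\to1$. Let $n_0$ be the least $n\ge1$ for which this sum is at least $1/2$. By \eqref{eq:integer} and \eqref{eq:jensen}, $\bar\gamma_{n_0}\le U+V+W$ on $I$, where
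\[
U=\sum_j(b-t_j)_+\sum_{n\ge n_0}P_{jn},\qquad
V=\sum_j(t_j-a)_+\sum_{1\le n<n_0}P_{jn}.
\]
Here $W$ accounts for the term $(\bar t_{n_0}-t)_+$.

\textbf{1.} If $t_j\ge a+L/4$, then $(b-t_j)_+\le3d_I(t_j)$. By \eqref{eq:P}, these indices contribute at most $3BM$ to $U$.

If $t_j<a+L/4$, then $b-t_j\le\min\{W,3(p-t_j)\}$. For $n\ge n_0$, the choice of $n_0$ gives $m_n\ge\frac12m_{n_0}e^{2(n-n_0)p}$. Hence
\[
P_{jn}\le2P_{jn_0}e^{-2(n-n_0)(p-t_j)},
\]
and
\[
(b-t_j)\sum_{n\ge n_0}P_{jn}\le2(b-t_j)\Bigl(1+\frac1{2(p-t_j)}\Bigr)P_{jn_0}\le(2W+3)P_{jn_0}.
\]
Summing over $j$, we get $U\le3BM+2W+3$.

\textbf{2.} If $n_0=1$, then $V=0$. Otherwise put $n_1=n_0-1$, so that $\sum_{t_j<p}P_{jn_1}>1/2$. For $n\le n_1$ this gives $m_n\ge\frac12m_{n_1}e^{-2(n_1-n)p}$, and hence
\[
P_{jn}\le2P_{jn_1}e^{-2(n_1-n)(t_j-p)}.
\]
Split the indices at $b-L/4$ and repeat the computation of step \textbf{1}. The result is $V\le3BM+2W+3$.
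\end{proof}

\begin{thm}\label{thm:nec}
If $(x_n)$ is a frame, then $(\mathrm A_M)$ holds for every $M>0$.
\end{thm}

\begin{proof}
Let $I\subset(-W,0)$ have mass at most $M$. Take $n_0$ and $h$ from Lemma \ref{lem:engulf}, and let
\[
I'=(a',b'):=\bar I_{n_0}(3h)\supset I.
\]
Choose logarithms $\zeta_k$ of the finitely many $\lambda_k$ with $t_k\in I$. Fix one of these indices $j$, and put $d=d_{I'}(t_j)$. Then $d<W$, and $\bar\rho(t_j)\le d$ by \eqref{eq:scale}.

\textbf{1.} By Proposition \ref{prop:model}, $(h_k)$ is a Riesz sequence with lower bound $A$. Its biorthogonal system contains a function $f\in\mathcal H_w$ with
\[
\|f\|^2\le1/A,\qquad f(\lambda_j)=w_j^{-1/2},\qquad f(\lambda_k)=0\quad(k\ne j).
\]
Set $F(\zeta)=\sqrt{m_{n_0}}\,e^{-n_0\zeta}f(e^\zeta)$. This function is $2\pi i$-periodic, and it is analytic and bounded on the closure of $\Sigma_{I'}$. By \eqref{eq:bar},
\[
|F(t+i\theta)|=e^{\bar\gamma_{n_0}(t)-\bar N(t)}\,|f(e^{t+i\theta})|.
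\]
By \eqref{eq:barest}, the mean of $|F|^2$ over a period of either boundary line is at most $e^{6h}/A$. By \eqref{eq:P} and \eqref{eq:barest},
\begin{equation}\label{eq:Flow}
|F(\zeta_j)|^2\ge e^{-2\bar N(t_j)}\frac{K(\lambda_j,\lambda_j)}B\ge\frac1{2e^2Bd}.
\end{equation}

\textbf{2.} Let $\beta$ be the finite Blaschke product of $\Sigma_{I'}$ with zeros $\zeta_k$, $k\ne j$. The function $|F/\beta|^2$ is bounded and subharmonic, and it equals $|F|^2$ on the boundary lines. Its value at $\zeta_j$ is at most the integral of $|F|^2$ against harmonic measure.

On each boundary line, harmonic measure of the strip is dominated by that of the corresponding half-plane. At distance $y\ge d$, the periodized Poisson kernel of a half-plane is at most $\frac1{2\pi}\coth(y/2)\le\frac1{2\pi}(1+2/d)$. Therefore
\[
|F(\zeta_j)|^2\le|\beta(\zeta_j)|^2\cdot2\Bigl(1+\frac2d\Bigr)\frac{e^{6h}}A.
\]

\textbf{3.} Since $\Sigma_I\subset\Sigma_{I'}$, the Schwarz--Pick lemma gives $\psi_I\ge\psi_{I'}$. Combining step \textbf{2} with \eqref{eq:Flow},
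\[
\prod_{k\ne j}\psi_I(\zeta_j,\zeta_k)^2\ge|\beta(\zeta_j)|^2\ge\frac{A}{4e^{6h+2}B(W+2)}.
\]
The right side does not depend on $I$, on $j$, or on the logarithms. Lemma \ref{lem:strip}(1) completes the proof.
\end{proof}

\section{Constructing the generator}\label{sec:4}

We now assume $\sum|t_j|=\infty$. For an integer $c\ge1$, define
\[
w_j^{(c)}:=\rho_je^{-2cN(t_j)}.
\]
These are the squares of the coordinates in \eqref{eq:g}. Let $m_n^{(c)}$, $\mathcal H^{(c)}$, $K^{(c)}$ and $h_j^{(c)}$ be the associated objects from Section \ref{sec:2}. The first lemma shows that these weights have the right size, whatever the arguments of the eigenvalues.

\begin{lem}\label{lem:weights}
The weights $w_j^{(c)}$ are summable, and
\[
0<\inf_j\|h_j^{(c)}\|\le\sup_j\|h_j^{(c)}\|<\infty.
\]
\end{lem}

\begin{proof}
Here $\asymp$ denotes two-sided bounds with constants independent of $j$ and $n$. For $n\ge1$ and $s=n/c$,
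\[
m_n^{(c)}=e^{2cN^*(s)}\sum_j\rho_je^{-2c\gamma_s(t_j)}.
\]
By \eqref{eq:rhosum}, the last sum lies between $e^{-2c}/6$ and $\sum_{h\ge1}6he^{-2c(h-1)}$. Also $m_0^{(c)}\le|\lambda_1|^{-2}m_1^{(c)}<\infty$. Thus $m_n^{(c)}\asymp e^{2cN^*(n/c)}$ for all $n\ge0$, and
\[
\|h_j^{(c)}\|^2=w_j^{(c)}\sum_{n\ge0}\frac{e^{2nt_j}}{m_n^{(c)}}
\asymp\rho_j\sum_{n\ge0}e^{-2c\gamma_{n/c}(t_j)}\asymp1.
\]
The last step uses Lemma \ref{lem:sum} and $\rho_j<W$.
\end{proof}

To pass from interpolation on annuli to interpolation on $\D$, we truncate Laurent series.

\begin{lem}\label{lem:trunc}
Let $G$ be analytic with $|G|\le1$ on $\{e^a<|z|<e^b\}$, and let $p,q$ be positive integers. There is a Laurent polynomial $P$, with exponents in $[-2p,2q]$, such that
\[
|G(z)-P(z)|\le\frac{e^{-q(b-t)}}{q(b-t)}+\frac{e^{-p(t-a)}}{p(t-a)},\qquad t=\log|z|\in(a,b).
\]
\end{lem}

\begin{proof}
Write $G=\sum_{n\in\mathbb Z}G_nz^n$ and put $\omega_q(n)=\min\{1,(n-q)_+/q\}$. For $|\xi|<1$,
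\[
\sum_n\omega_q(n)\xi^n=\frac{\xi^{q+1}-\xi^{2q+1}}{q(1-\xi)^2}.
\]
On the circle $|\xi|=e^{-y}$, the mean of the modulus of this kernel is at most
\[
\frac{2e^{-(q+1)y}}{q(1-e^{-2y})}\le\frac{e^{-qy}}{qy}.
\]
The series $G_+=\sum\omega_q(n)G_nz^n$ on the circle $|z|=e^t$ is the convolution of this kernel with $G$ on the circle $|z|=e^{t+y}$. Letting $y\uparrow b-t$ bounds $|G_+|$ by the first term in the statement. In the same way, the second term bounds $G_-=\sum\omega_p(-n)G_nz^n$. Take $P=G-G_+-G_-$.
\end{proof}

\begin{prop}\label{prop:interp}
Suppose $(\mathrm A_1)$ holds. There are an integer $c\ge1$ and a constant $C_1$ with the following property. Whenever $|v_j|\le1$, some analytic function $F$ on $\D$ satisfies
\[
F(\lambda_j)=v_je^{cN(t_j)}\quad(j\ge1),\qquad
|F(z)|\le C_1e^{cN(\log|z|)}\quad(0<|z|<1).
\]
\end{prop}

\begin{proof}
Let $c\ge\max\{256,32W\}$ be an integer, to be fixed in step \textbf{4}. Throughout, $t=\log|z|$.

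\textbf{1.} We divide $[t_1,0)$ into sections of height $1/64$. Put $\tau_0=t_1$. Given $\tau_{l-1}$, choose $\tau_l\in(\tau_{l-1},0)$ so that the chord of $N$ over $[\tau_{l-1},\tau_l]$ has maximal height $1/64$ above the graph. This is possible because the maximal height varies continuously from $0$ to $\infty$.

Let $s_l$ be the slope of this chord, and write $\gamma^l=\gamma_{s_l}$. Then $1\le s_1\le s_2\le\cdots$ and
\[
(\tau_{l-1},\tau_l)=I_{s_l}(1/64).
\]
Each of these disjoint intervals has mass at least $1/64$, and their masses sum to at most $\mass(\tau_0,\sup_l\tau_l)$. Hence $\tau_l\to0$.

Let $k>l$, and let $u\in(\tau_{k-1},\tau_k)$ be a zero of $\gamma^k$. The function $\gamma^l$ increases to the right of $\tau_l$, and $\gamma^l-\gamma^k$ is nondecreasing. So
\[
\gamma^l(\tau_k)-\gamma^l(\tau_{k-1})\ge\gamma^l(\tau_k)-\gamma^l(u)\ge\gamma^k(\tau_k)-\gamma^k(u)=\tfrac1{64}.
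\]
A symmetric estimate holds for $k<l$. Since $\gamma^l=1/64$ at $\tau_{l-1}$ and $\tau_l$, we conclude that $\gamma^l\ge|k-l|/64$ on $[\tau_{k-1},\tau_k]$. As $c\ge256$,
\begin{equation}\label{eq:blocks}
\sum_le^{-c\gamma^l(t)/4}\le\sum_{n\in\mathbb Z}e^{-|n|}\le3,\qquad t_1\le t<0,
\end{equation}
and the series converges locally uniformly.

\textbf{2.} Fix $l$, and write $s=s_l$ and $\gamma=\gamma^l$. Let
\[
(a,b)=I_s(1/2),\qquad(a',b')=I_s(1/4).
\]
The first interval lies in $(-W,0)$, and by \eqref{eq:section} its mass is at most $1$. Put $n=\lceil cs\rceil$ and $\Phi(z)=e^{-cN^*(s)}z^n$. Then
\begin{equation}\label{eq:Phi}
e^{-W}e^{-c\gamma(t)}\le|\Phi(z)|e^{-cN(t)}\le e^{-c\gamma(t)},\qquad-W<t<0.
\end{equation}

Let $v_j^l=v_j$ if $t_j\in[\tau_{l-1},\tau_l)$, and $v^l_j=0$ otherwise. By $(\mathrm A_1)$, Lemma \ref{lem:strip}(2) and \eqref{eq:Phi}, there is an analytic function $G$ on $\Omega_{(a,b)}$ with
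\[
\Phi(\lambda_j)G(\lambda_j)=v_j^le^{cN(t_j)}\quad\text{for }t_j\in(a,b),\qquad
|G|\le\Gamma:=C_0e^{c/64}.
\]
The constant $C_0$ does not depend on $c$, $l$ or $(v_j)$.

\textbf{3.} Apply Lemma \ref{lem:trunc} to $G/\Gamma$ with
\[
q=\Bigl\lceil\frac c{32(b-b')}\Bigr\rceil\le\frac c{16(b-b')},\qquad
p=\Bigl\lceil\frac c{32(a'-a)}\Bigr\rceil\le\frac c{16(a'-a)}.
\]
The two inequalities hold because $c\ge32W$. We obtain a Laurent polynomial $P$ with exponents in $[-2p,2q]$ such that
\begin{equation}\label{eq:GP}
|G-P|\le2\Gamma e^{-c/32},\qquad|P|\le3\Gamma\qquad(a'\le t\le b').
\end{equation}

For $t\ge b'$, the maximum principle gives $|P|\le3\Gamma e^{2q(t-b')}$. Since $\gamma$ is convex with $\gamma(b')=1/4$ and $\gamma(b)=1/2$,
\[
\gamma(t)\ge\frac{t-b'}{4(b-b')},\qquad t\ge b'.
\]
Hence $2q(t-b')\le c\gamma(t)/2$. The same reasoning applies for $t\le a'$. Thus $|P|\le3\Gamma e^{c\gamma(t)/2}$ for all $t<0$.

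Since $N$ is nondecreasing, $\frac14=\gamma(a)-\gamma(a')\le s(a'-a)$. This gives $2p\le cs/2\le n$, so $F_l:=\Phi P$ is a polynomial. By \eqref{eq:Phi},
\begin{equation}\label{eq:Fl}
|F_l(z)|e^{-cN(t)}\le3\Gamma e^{-c\gamma^l(t)/2},\qquad t_1\le t<0.
\end{equation}
Moreover, for every $j$,
\begin{equation}\label{eq:err}
\bigl|F_l(\lambda_j)e^{-cN(t_j)}-v_j^l\bigr|\le3\Gamma e^{-c/32}e^{-c\gamma^l(t_j)/4}.
\end{equation}
Indeed, if $\gamma^l(t_j)\le1/4$, this follows from \eqref{eq:Phi} and \eqref{eq:GP}. Otherwise $v_j^l=0$, and it follows from \eqref{eq:Fl}.

\textbf{4.} By \eqref{eq:blocks} and \eqref{eq:Fl}, the series $F=\sum_lF_l$ converges locally uniformly for $t_1\le t<0$, with $|F|\le9\Gamma e^{cN(t)}$. Since $N=0$ on $(-\infty,t_1]$, the maximum principle extends both statements to all of $\D$. By \eqref{eq:blocks} and \eqref{eq:err},
\[
\bigl|F(\lambda_j)e^{-cN(t_j)}-v_j\bigr|\le9\Gamma e^{-c/32}=9C_0e^{-c/64}.
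\]
Fix $c$ so large that this is at most $1/2$. Apply the construction again to the errors, and continue. The sum of the resulting geometric series interpolates exactly, with $C_1=18\Gamma$.
\end{proof}

\begin{thm}\label{thm:suff}
Suppose that $\sum|t_j|=\infty$ and that $(\mathrm A_1)$ holds. Then, for every sufficiently large integer $c$, the vector \eqref{eq:g} generates a normalized orbit frame for $T$.
\end{thm}

\begin{proof}
Denote by $c_0$ the integer from Proposition \ref{prop:interp}. For signs $\epsilon_j=\pm1$, let $F$ be the function it provides for $v_j=\epsilon_j$. By \eqref{eq:norm}, for every $c\ge1$, multiplication by $F$ maps $\mathcal H^{(c)}$ into $\mathcal H^{(c+c_0)}$ with norm at most $C_1$. Its adjoint sends $K^{(c+c_0)}_{\lambda_j}$ to $\overline{F(\lambda_j)}K^{(c)}_{\lambda_j}$. It therefore sends $h_j^{(c+c_0)}$ to $\epsilon_jh_j^{(c)}$. For finitely supported $(a_j)$, it follows that
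\begin{equation}\label{eq:signs}
\Bigl\|\sum\epsilon_ja_jh_j^{(c)}\Bigr\|^2\le C_1^2\Bigl\|\sum a_jh_j^{(c+c_0)}\Bigr\|^2.
\end{equation}

Averaging over independent random signs gives
\[
\sum|a_j|^2\|h_j^{(c)}\|^2\le C_1^2\Bigl\|\sum a_jh_j^{(c+c_0)}\Bigr\|^2.
\]
Replacing $a_j$ by $\epsilon_ja_j$ in \eqref{eq:signs} before averaging gives
\[
\Bigl\|\sum a_jh_j^{(c)}\Bigr\|^2\le C_1^2\sum|a_j|^2\|h_j^{(c+c_0)}\|^2.
\]
By Lemma \ref{lem:weights}, the sequence $(h_j^{(c)})$ has an upper Riesz bound for every $c\ge1$ and a lower Riesz bound for every $c>c_0$. Now apply Proposition \ref{prop:model}.
\end{proof}

This completes the solution of Problem \ref{prob}.

\begin{thm}\label{thm:main}
Let $T$ be a normal operator on an infinite-dimensional Hilbert space $H$, with $\|T\|=1$. The following are equivalent.
\begin{enumerate}
\item There is $g\in H$ such that $(T^ng/\|T^ng\|)_{n\ge0}$ is a frame for $H$.
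\item There is an orthonormal basis $(e_j)_{j\ge1}$ with $Te_j=\lambda_je_j$, where the $\lambda_j\in\D$ are distinct, $|\lambda_j|\to1$,
\[
\sum_j(1-|\lambda_j|)=\infty,
\]
and the annular Carleson condition \eqref{A} holds.
\end{enumerate}
If (2) holds and $T$ is invertible, one may take the vector \eqref{eq:g} with any sufficiently large integer $c$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:model} and the paragraph after it, we may assume that $T$ is diagonal with distinct nonzero eigenvalues in $\D$ whose moduli increase to $1$. Divergence of the Blaschke sum is then equivalent to $\sum|t_j|=\infty$.

If (1) holds, then (2) follows from \eqref{eq:div}, Theorem \ref{thm:nec} and Lemma \ref{lem:convert}. If (2) holds, Lemma \ref{lem:convert} gives $(\mathrm A_1)$, and Theorem \ref{thm:suff} applies.
\end{proof}

\begin{rem}\label{rem:dich}
Let $T$ be diagonal with distinct eigenvalues $\lambda_j\in\D$ and $|\lambda_j|\to1$. By \cite[Theorem 3.16]{ACMT} and \cite{ACCMP}, some unnormalized orbit of $T$ is a frame if and only if Carleson's condition holds. That condition can be written as
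\[
\sup_j\sum_{k\ne j}\frac{(1-|\lambda_j|)(1-|\lambda_k|)}{|\lambda_j-\lambda_k|^2}<\infty.
\]
It implies both \eqref{A} and the Blaschke condition. Conversely, if the Blaschke sum converges, then \eqref{A} applies to $\{r<|z|<1\}$ for $r$ near $1$. This gives Carleson's condition for a tail of the sequence, and hence for the whole sequence.

So \eqref{A} holds if and only if $T$ has an orbit frame or a normalized orbit frame, and the two never occur for the same $T$.
\end{rem}

\section{Prescribed spectra and frame bounds}\label{sec:5}

For a diagonal operator with simple eigenvalues, the essential spectrum $\sigma_{\mathrm e}(T)$ is the set of accumulation points of the eigenvalues. We first show that the restrictions found in \cite{T1} and \cite{T2} are independent.

\begin{thm}\label{thm:joint}
Let $E\subset\T$ be closed, and let $0<r_j<1$ with $r_j\to1$. The following are equivalent.
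\begin{enumerate}
\item $\mT(E)>0$ and $\sum(1-r_j)=\infty$.
\item There is a diagonal operator $T$ with a normalized orbit frame, with $\sigma_{\mathrm e}(T)=E$, whose eigenvalues satisfy $|\lambda_j|=r_j$.
\end{enumerate}
\end{thm}

\begin{proof}
That (2) implies (1) follows from \cite[Theorem 4.5]{T1} and \eqref{eq:div}. Assume (1), and order the numbers $t_j=\log r_j$ increasingly.

\textbf{1.} We have $\rho_j<|t_j|\to0$. For fixed $j$, $\gamma_s(t_j)\to\infty$ as $s\to\infty$. By \eqref{eq:rhosum}, every tail of $\sum\rho_j$ is at least $1/6$, so the series diverges.

Let $I$ have mass at most $1$ and contain some $t_j$. Let $s>0$ be the slope of the chord of $N$ over $I$. The height of the chord above the graph is concave, vanishes at the endpoints, and equals $\mass(I)/2$ at the midpoint. It is therefore at most $1$, so $\gamma_s\le1$ on $I$. Lemma \ref{lem:scale} gives
\begin{equation}\label{eq:small}
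\sum_{t_k\in I}\rho_k\le6,\qquad d_I(t_k)\le6\rho_k\quad\text{for all }k.
\end{equation}

\textbf{2.} Put $\ell=2\pi\mT(E)$, $\kappa=\ell/12$, $\sigma_0=0$, and
\[
\sigma_j=\kappa(\rho_1+\dots+\rho_{j-1}+\rho_j/2),\qquad j\ge1.
\]
The function
\[
\eta(\theta)=\sup\{\sigma_j-\sigma_{j-1}:\sigma_j>\lfloor\theta/2\pi\rfloor\ell\},\qquad\theta\ge0,
\]
is positive and bounded, and tends to $0$ at infinity. Let $X$ be the union of the intervals $[\theta,\theta+\eta(\theta)]$ over all $\theta\ge0$ with $e^{i\theta}\in E$. Let $V(\theta)$ be the Lebesgue measure of $X\cap[0,\theta]$. Then $V$ is nondecreasing and $1$-Lipschitz, and $V(\theta+2\pi)\ge V(\theta)+\ell$. Let $\theta_j$ be the least solution of $V(\theta_j)=\sigma_j$, and set $\lambda_j=r_je^{i\theta_j}$.

We have $\theta_j\in\overline X$ and $\theta_j\to\infty$, so all accumulation points of $(\lambda_j)$ lie in $E$. Conversely, let $\theta\ge0$ and $e^{i\theta}\in E$. The first $j$ with $\sigma_j>V(\theta)$ satisfies
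\[
\sigma_j\le V(\theta)+\eta(\theta)=V(\theta+\eta(\theta)),
\]
so $\theta<\theta_j\le\theta+\eta(\theta)$. Applying this to $\theta+2\pi n$ with $n\to\infty$ shows that $e^{i\theta}$ is an accumulation point.

\textbf{3.} Let $\mass(I)\le1$, and let $t_j,t_k\in I$ with $j<k$. By \eqref{eq:small}, $\sigma_k-\sigma_j\le\ell/2$. The properties of $V$ give
\[
\theta_k-\theta_j\ge\sigma_k-\sigma_j,\qquad
\theta_j+2\pi-\theta_k\ge\ell/2\ge\sigma_k-\sigma_j.
\]
By \eqref{eq:exp}, $|\lambda_j-\lambda_k|\ge\frac2\pi e^{-W}|\sigma_j-\sigma_k|$. Two points of equal modulus lie in a common interval of small mass, so the $\lambda_j$ are distinct.

The intervals of length $\kappa\rho_k$ centered at $\sigma_k$ do not overlap. By convexity of $x^{-2}$,
\[
\sum_{k\ne j}\frac{\kappa\rho_k}{|\sigma_j-\sigma_k|^2}\le\int_{|x|\ge\kappa\rho_j/2}\frac{dx}{x^2}=\frac4{\kappa\rho_j}.
\]
With \eqref{eq:small}, this gives $\mathcal C(I)\le36\pi^2e^{2W}\kappa^{-2}$. So $(\mathrm A_1)$ holds, and Theorem \ref{thm:suff} applies.
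\end{proof}

In the next example, all irrational $\alpha$ give the same moduli and the same essential spectrum $\T$. We write $\|x\|_{\mathbb Z}=\dist(x,\mathbb Z)$.

\begin{cor}\label{cor:spiral}
Let $\alpha\in\mathbb R$. The diagonal operator with eigenvalues
\[
\lambda_j=\exp(-1/j+2\pi ij\alpha),\qquad j\ge1,
\]
has a normalized orbit frame if and only if $\inf_{q\ge1}q\|q\alpha\|_{\mathbb Z}>0$.
\end{cor}

\begin{proof}
Here $t_j=-1/j$ and $W=2$. By Theorems \ref{thm:nec} and \ref{thm:suff}, a frame exists exactly when $(\mathrm A_1)$ holds. We claim that $(\mathrm A_1)$ is equivalent to
\begin{equation}\label{eq:sep}
\inf_{j<k}j\,|\lambda_j-\lambda_k|>0.
\end{equation}

The interval $I$ of radius $1/(4j)$ about $t_j$ has mass less than $1$. If $|t_k-t_j|\le1/(8j)$ and $k\ne j$, then $32j^2|\lambda_j-\lambda_k|^2\ge1/\mathcal C(I)$. For the other $k$, \eqref{eq:exp} gives the separation directly. So $(\mathrm A_1)$ implies \eqref{eq:sep}.

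Conversely, let $I=(a,b)\subset(-2,0)$ have mass at most $1$. For $2/|a|\le j\le1/(2|b|)$ we have $d_I(t_j)\ge1/(2j)$. Summing over these $j$ shows that $|a|/|b|$ is bounded by an absolute constant. By \eqref{eq:sep}, the eigenvalues in $\Omega_I$ are separated by a fixed multiple of $|b|$. Each sector of opening $|b|$ therefore contains a bounded number of them. Hence $\mathcal C(I)$ is at most a fixed multiple of $\sum n^{-2}$, which proves the claim.

By \eqref{eq:exp}, condition \eqref{eq:sep} says that for some $\delta>0$,
\[
\frac q{j(j+q)}+\|q\alpha\|_{\mathbb Z}\ge\frac\delta j,\qquad j,q\ge1.
\]
Taking $j=nq$ with $n=\lceil2/\delta\rceil$ gives $q\|q\alpha\|_{\mathbb Z}\ge\delta/(2n)$. Conversely, suppose $q\|q\alpha\|_{\mathbb Z}\ge\delta'>0$ for all $q$. If $q\le j$, the left side is at least $q/(2j^2)+\delta'/q\ge\sqrt{2\delta'}/j$. If $q>j$, it is at least $1/(2j)$.
\end{proof}

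\subsection{The optimal upper bound}

The last result is independent of Sections \ref{sec:2}--\ref{sec:4}. As in \cite{KP}, the eigenvalues lie on circles, and each circle carries the orbit during one interval of time. We omit every $Q$-th root of unity on each circle, so that this interval can be shorter than a full period.

\begin{thm}\label{thm:bounds}
Let $E\subset\T$ be closed with $\mT(E)>0$, and let $0<\varepsilon\le1$. There is an invertible diagonal operator $T$, with simple eigenvalues and $\sigma_{\mathrm e}(T)=E$, that has a normalized orbit frame with bounds
\[
\frac{\varepsilon}{3\,\mT(E)}\le A\le B\le\frac{1+\varepsilon}{\mT(E)}.
\]
Consequently, the infimum of the upper bounds of all normalized orbit frames of normal operators with essential spectrum $E$ is $1/\mT(E)$.
\end{thm}

\begin{proof}
Let $Q=\lfloor1/\varepsilon\rfloor+2$, so that $\varepsilon/2\le1/(Q-1)<\varepsilon$. Let $D$ be a large integer. For $k\ge1$, put
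\[
D_k=4^kD,\qquad L_k=4QD_k,\qquad S_k=S_{k-1}+L_k-2D_k,\qquad S_0=0.
\]
The intervals
\[
J_k=[S_{k-1}+D_k,S_k-D_k),\qquad J_k'=[S_{k-1}-D_k,S_k+D_k)
\]
contain $(1-1/Q)L_k$ and $L_k$ integers, respectively.

\textbf{1.} The roots of unity of order dividing $L_k/Q$ cut $\T$ into closed arcs. Let $E_k$ be the union of the arcs that meet $E$. Let $Z_k$ consist of the $L_k$-th roots of unity interior to these arcs. Then
\[
\#Z_k=(1-1/Q)L_k\,\mT(E_k),\qquad\mT(E_k)\ge\mT(E).
\]
Since $E$ is closed, $\sup_k\mT(E_k)\to\mT(E)$ as $D\to\infty$.

In $\ell^2(Z_k)$, define unit vectors $v_{k,n}=(\#Z_k)^{-1/2}(\omega^n)_{\omega\in Z_k}$. They have period $L_k$ in $n$. For $f_k\in\ell^2(Z_k)$, the discrete Parseval identity gives
\begin{equation}\label{eq:period}
\sum_{n\in J_k'}|\langle v_{k,n},f_k\rangle|^2=\frac{Q\,\|f_k\|^2}{(Q-1)\,\mT(E_k)}.
\end{equation}

For $\omega\in Z_k$ we have $\omega^{L_k/Q}\ne1$, so $\sum_{q=0}^{Q-1}v_{k,n+qL_k/Q}=0$. Modulo $L_k$, the interval $J_k$ contains exactly $Q-1$ of the indices $n+qL_k/Q$. By the Cauchy--Schwarz inequality, the term of \eqref{eq:period} at the missing index is at most $Q-1$ times the sum of the other $Q-1$ terms. Hence
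\begin{equation}\label{eq:core}
\sum_{n\in J_k}|\langle v_{k,n},f_k\rangle|^2\ge\frac{\|f_k\|^2}{(Q-1)\,\mT(E_k)}.
\end{equation}

\textbf{2.} Let $H=\bigoplus_k\ell^2(Z_k)$, and let $T$ act on the $k$-th summand as multiplication by $e^{-2^{-k}}\omega$. Then $T$ is invertible, its eigenvalues are simple, and $\sigma_{\mathrm e}(T)=E$. Put $\beta_1=0$ and $\beta_{k+1}=\beta_k-2^{-k}S_k$. Since $2^{-k}S_k\ge1$, the vector $g=\bigoplus_ke^{\beta_k/2}v_{k,0}$ lies in $H$. Its normalized orbit is
\[
x_n=\bigoplus_k\sqrt{p_{k,n}}\,v_{k,n},\qquad
p_{k,n}=\frac{\exp(\beta_k-2^{1-k}n)}{\sum_l\exp(\beta_l-2^{1-l}n)}.
\]

We have $p_{k+1,n}/p_{k,n}=\exp(2^{-k}(n-S_k))$. Comparing with the two neighboring indices gives
\[
p_{k,n}\le\exp\bigl(-2^{-k}\dist(n,[S_{k-1},S_k])\bigr),\qquad n\ge0.
\]
Let $\eta^2$ be the sum of the $p_{k,n}$ over all pairs $(k,n)$ for which this distance is at least $D_k/4$. Then
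\[
\eta^2\le\sum_{k\ge1}2^{k+2}\exp(-2^{k-2}D)\longrightarrow0\qquad(D\to\infty).
\]
These pairs include those with $n\notin J_k'$, and those with $n\in J_l$ for some $l\ne k$.

\textbf{3.} Let $y_n$ be obtained from $x_n$ by deleting the components with $n\notin J_k'$. Then $\sum_n\|x_n-y_n\|^2\le\eta^2$. Let $f=\bigoplus f_k$. Since $\sum_kp_{k,n}=1$, the Cauchy--Schwarz inequality gives
\[
|\langle y_n,f\rangle|^2\le\sum_{k:\,n\in J_k'}|\langle v_{k,n},f_k\rangle|^2.
\]
By \eqref{eq:period} and the triangle inequality in $\ell^2$,
\[
\Bigl(\sum_n|\langle x_n,f\rangle|^2\Bigr)^{1/2}\le\left(\sqrt{\frac{Q}{(Q-1)\,\mT(E)}}+\eta\right)\|f\|.
\]

For the lower bound, note that $\|x_n-v_{k,n}\|^2\le2(1-p_{k,n})$. Therefore $\sum_k\sum_{n\in J_k}\|x_n-v_{k,n}\|^2\le2\eta^2$. The $J_k$ are disjoint, so \eqref{eq:core} gives
\[
\Bigl(\sum_n|\langle x_n,f\rangle|^2\Bigr)^{1/2}\ge\left(\frac1{\sqrt{(Q-1)\sup_k\mT(E_k)}}-\sqrt2\,\eta\right)\|f\|.
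\]
The stated bounds follow for large $D$. The last assertion follows by letting $\varepsilon\to0$, because every such frame satisfies $B\,\mT(E)\ge1$ by \cite[Theorem 4.5]{T1}.
\end{proof}

\begin{thebibliography}{ACCMP}

\bibitem[ACCMP]{ACCMP} A. Aldroubi, C. Cabrelli, A. F. \c{C}akmak, U. Molter, and A. Petrosyan, \emph{Iterative actions of normal operators}, J. Funct. Anal. \textbf{272} (2017), 1121--1146.

\bibitem[ACKM]{ACKM} A. Aldroubi, C. Cabrelli, I. Krishtal, and U. Molter, \emph{Dynamical sampling: a survey}, La Matematica \textbf{5} (2026), Paper No. 37.

\bibitem[ACMT]{ACMT} A. Aldroubi, C. Cabrelli, U. Molter, and S. Tang, \emph{Dynamical sampling}, Appl. Comput. Harmon. Anal. \textbf{42} (2017), 378--401.

\bibitem[ADK]{ADK} A. Aldroubi, J. Davis, and I. Krishtal, \emph{Dynamical sampling: time-space trade-off}, Appl. Comput. Harmon. Anal. \textbf{34} (2013), 495--503.

\bibitem[AHMR]{AHMR} A. Aleman, M. Hartz, J. E. McCarthy, and S. Richter, \emph{Interpolating sequences in spaces with the complete Pick property}, Int. Math. Res. Not. (2019), 3832--3854.

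\bibitem[BDK]{BDK} A. Borichev, R. Dhuez, and K. Kellay, \emph{Sampling and interpolation in large Bergman and Fock spaces}, J. Funct. Anal. \textbf{242} (2007), 563--606.

\bibitem[Car]{Car} L. Carleson, \emph{An interpolation problem for bounded analytic functions}, Amer. J. Math. \textbf{80} (1958), 921--930.

\bibitem[Gar]{Gar} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem[KP]{KP} I. A. Krishtal and G. E. Pfander, \emph{The normalized orbit of a bounded normal operator can be a frame}, arXiv:2606.20848, 2026.

\bibitem[Lus]{Lus} W. Lusky, \emph{On the isomorphism classes of weighted spaces of harmonic and holomorphic functions}, Studia Math. \textbf{175} (2006), 19--45.

\bibitem[Naf]{Naf} A. G. Naftalevi\v c, \emph{On interpolation by functions of bounded characteristic} (Russian), Vilniaus Valst. Univ. Mokslu Darbai \textbf{5} (1956), 5--27.

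\bibitem[Sei93]{Sei93} K. Seip, \emph{Beurling type density theorems in the unit disk}, Invent. Math. \textbf{113} (1993), 21--39.

\bibitem[Sei13]{Sei13} K. Seip, \emph{Interpolation and sampling in small Bergman spaces}, Collect. Math. \textbf{64} (2013), 61--72.

\bibitem[SS]{SS} H. S. Shapiro and A. L. Shields, \emph{On some interpolation problems for analytic functions}, Amer. J. Math. \textbf{83} (1961), 513--532.

\bibitem[Tia26a]{T1} J. Tian, \emph{Normalized orbit frames and essential spectrum}, arXiv:2609.23804, 2026.

\bibitem[Tia26b]{T2} J. Tian, \emph{Normalized orbit frames and essential spectrum, II}, arXiv:2610.19545, 2026.

\bibitem[Tsi]{Tsi} G. Tsikalas, \emph{Interpolating sequences for pairs of spaces}, arXiv:2210.14477, 2022.

\bibitem[Yu]{Yu} P.-T. Yu, \emph{Spectrum of normal operators that generate certain scalable iterative systems}, arXiv:2511.15625, 2025.

\end{thebibliography}
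\end{document}
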